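\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\EE}{\mathscr E}
\newcommand{\CC}{\mathscr C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\nn}{\nabla}
\newcommand{\Var}{\mathrm{Var}}
\allowdisplaybreaks

\title{\bf Well-Posedness and Sharp Convergence Rates for Nonlinear Fokker--Planck Equations for Probability Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
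We prove existence, uniqueness, $L^1$-contraction and ergodicity, for every initial density, for the nonlinear Fokker--Planck equations introduced by Huang, R\"ockner and Wang. Under a mild growth condition, uniqueness holds among all distributional solutions, bounded or not. The main tool is a Kato inequality obtained by testing the equation with solutions of an obstacle problem. We then show that the nonlinear $L^p$-Poincar\'e inequality is equivalent to exponential decay of the $p$-variance, and we estimate the convergence rate from both sides in terms of the linearized equation. This gives sharp rates in non-degenerate and degenerate models.
\end{abstract}

\section{Introduction}

Let $\mu(\mathrm dx)=\rho_V(x)\dd x$, with $\rho_V=Z^{-1}\e^{-V}$, be a probability measure on $\R^d$. Write $\mu(f)=\int f\dd\mu$ and $\D=\{u\ge0:\mu(u)=1\}$. Huang, R\"ockner and Wang \cite{HRW} introduced the equation
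\begin{equation}\label{E}
\partial_t\rho_t=\mathrm{div}\big\{\big(\phi'(\rho_t)+\psi'(u_t)\big)\rho_V\nn u_t\big\},\qquad u_t=\rho_t/\rho_V\in\D .
\end{equation}
We take $u_t$ as the unknown. The following assumption is in force throughout.
\begin{enumerate}
\item[\bf(A)] $V$ is locally Lipschitz and bounded below. The functions $\phi,\psi\in C^1([0,\infty))\cap C^2((0,\infty))$ are non-decreasing and vanish at $0$, and at least one of $\phi',\psi'$ is strictly positive on $(0,\infty)$.
\end{enumerate}
For $x\in\R^d$ and $\xi\ge0$, with $\rho_V=\rho_V(x)$, put
\begin{gather*}
a(x,\xi)=\phi'(\xi\rho_V)+\psi'(\xi),\\
\beta(x,\xi)=\phi(\xi\rho_V)+\rho_V\psi(\xi),\qquad b(x,\xi)=\xi\rho_V\phi'(\xi\rho_V)+\rho_V\psi(\xi).
\end{gather*}
We abbreviate $a(\cdot,u(\cdot))$ to $a(u)$, and similarly for $\beta$ and $b$. Let
$$Q(u,f)=\beta(u)\Delta f-b(u)\nn V\cdot\nn f .$$
If $u\in H^1_{loc}$ is bounded, then
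\begin{equation}\label{ID}
\nn[\beta(u)]+b(u)\nn V=\rho_Va(u)\nn u,\qquad \int Q(u,f)\dd x=-\mu\big(a(u)\nn u\cdot\nn f\big),\quad f\in C_0^\infty .
\end{equation}

\begin{defn}\label{DEF}
A measurable function $u\ge0$ is a \emph{supersolution} in an open ball $B$ if $u_t\in L^1(B)$ for all $t\ge0$, $\beta(u),b(u)\in L^1((0,T)\times B)$ for all $T>0$, and
$$\mu(fu_t)-\mu(fu_s)\ge\int_s^t\mathrm dr\int Q(u_r,f)\dd x,\qquad 0\le s<t,\quad 0\le f\in C_0^\infty(B).$$
\emph{Subsolutions} satisfy the reverse inequality. If no ball is named, every ball is meant. Now let $u_t\in\D$ for all $t\ge0$.
\begin{enumerate}
\item[(1)] $u$ is a \emph{distributional solution} of \eqref{E} if it is both a subsolution and a supersolution.
\item[(2)] $u$ is a \emph{truncation solution} of \eqref{E} if $u\wedge k$ is a supersolution for every $k\in\mathbb N$.
\end{enumerate}
\end{defn}

The first notion is that of \cite{HRW}, with the integrability required jointly in $(t,x)$. The second makes sense however fast $\phi$ and $\psi$ grow. To relate them for unbounded solutions we use the following conditions, for some constants $C,m\ge1$ and all $\xi\ge0$:
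$$\textbf{(G1)}\quad \xi\phi'(\xi)\le C\big(1+\phi(\xi)\big),\qquad\qquad \textbf{(G2)}\quad\psi(\xi)\le C(1+\xi)^m .$$
Both hold when $\phi$ and $\psi$ are sums of powers.

\begin{thm}\label{T1} Assume {\bf(A)}.
\begin{enumerate}
\item[$(1)$] For every $u_0\in\D$, \eqref{E} has exactly one truncation solution. It belongs to $C([0,\infty);L^1(\mu))$ and satisfies $\operatorname{ess\,inf}u_0\le u_t\le\|u_0\|_\infty$. Any two such solutions satisfy
\begin{equation}\label{CON}
\mu\big((u_t-\tilde u_t)^+\big)\le\mu\big((u_0-\tilde u_0)^+\big),\qquad t\ge0 .
\end{equation}
\item[$(2)$] This solution is a distributional solution if $u_0$ is bounded, and for every $u_0\in\D$ if {\bf(G1)} and {\bf(G2)} hold.
\item[$(3)$] Every locally bounded distributional solution is the truncation solution. Under {\bf(G1)}, so is every distributional solution.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{HRW} a distributional solution is constructed when $V,\phi,\psi$ are $C^2$ and $u_0$ is bounded. Its uniqueness is not proved there. The closest other results are as follows.
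\begin{enumerate}
\item[(1)] For $\partial_tu=\Delta\psi(u)$, bounded distributional solutions are unique by Brezis and Crandall \cite{BC}; see Pierre \cite{P} for measure data. Barbu and R\"ockner \cite{BR} and Barbu, Li and R\"ockner \cite{BLR} extend this to Fokker--Planck equations. They require bounded solutions, a bounded drift coefficient, and a Lipschitz bound for the drift term by the diffusion term.
\item[(2)] For $\partial_tu=\Delta u^m$ with $m>1$, Dahlberg and Kenig \cite{DK} prove that non-negative distributional solutions are continuous, hence locally bounded for $t>0$. Theorem \ref{T1}(3) does not pass through a regularity theorem. It allows a drift and puts no growth condition on $\psi$.
\item[(3)] For $\phi=0$ and convex $V$, Rehmeier \cite{R} constructs an $L^1(\mu)$-contraction semigroup. For $\phi=0$ and $\psi(\xi)=\xi^m$, energy solutions are studied by Grillo, Muratori and Porzio \cite{GMP}, and $L^1$ data with smooth convex $V$ by Sun \cite{S}.
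\end{enumerate}
We do not know whether {\bf(G1)} and {\bf(G2)} can be dropped from parts (2) and (3) of Theorem \ref{T1}.
\end{rem}

From now on $u_t$ denotes the solution given by Theorem \ref{T1}(1). For $f\in\D$ let $\Var_p(f)=(\mu(f^p)-1)/(p-1)$ if $p>1$, and $\Var_1(f)=\mu(f\log f)$. Put
$$D_p(f)=p\,\mu\big(a(f)f^{p-2}|\nn f|^2\big),\qquad \CC=\{f\in\D:\ f>0,\ f-1\in C_0^\infty(\R^d)\}.$$

\begin{thm}\label{T2} Assume {\bf(A)}.
\begin{enumerate}
\item[$(1)$] Let $p\ge1$ and $\lambda>0$. Then $\Var_p(u_t)\le\e^{-\lambda t}\Var_p(u_0)$ holds for all $u_0\in\D$ and $t\ge0$ if and only if
\begin{equation}\label{PI}
\lambda\Var_p(f)\le D_p(f),\qquad f\in\CC .
\end{equation}
\item[$(2)$] Suppose that for some function $\alpha:(0,\infty)\to(0,\infty)$,
\begin{equation}\label{WPI}
\Var_2(f)\le\alpha(r)\mu\big(a(f)|\nn f|^2\big)+r\|f\|_\infty^2,\qquad f\in\CC,\ r>0 .
\end{equation}
Then $\Var_2(u_t)\le\|u_0\|_\infty^2\inf_{r>0}\{\e^{-2t/\alpha(r)}+r\}$. If $\alpha(r)=c(1+r^{-\theta})$ with $c,\theta>0$, then $\Var_2(u_t)\le C\|u_0\|_\infty^2t^{-1/\theta}$.
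\end{enumerate}
\end{thm}

The convergence theorem of \cite{HRW} gives these decay estimates for bounded $u_0$. It assumes a further condition (B) on $\phi',\psi'$, together with the analogues of \eqref{PI} and \eqref{WPI} for the normalized restrictions of $\mu$ to all large balls. Those analogues imply \eqref{PI} and \eqref{WPI}: apply them to $f\in\CC$ on a ball containing the support of $f-1$. So Theorem \ref{T2} contains that theorem.

Our last theorem shows that, for bounded data, only the values of $a(x,\xi)$ near $\xi=1$ matter. For $M>1$ let
$$\Xi_M(t)=\sup\{\Var_2(u_t):\ u_0\in\D,\ u_0\le M\}.$$
Write $\Var(f)=\mu(f^2)-\mu(f)^2$. For $\sigma\in[0,1)$ let $a_\sigma=\min_{|\xi-1|\le\sigma}a(\cdot,\xi)$, and for $r\in(0,1)$ let
$$\Lambda_\sigma(r)=\inf\Big\{\frac{\mu(a_\sigma|\nn f|^2)}{\Var(f)}:\ f\in H^1_{loc},\ |f|\le1,\ \Var(f)\ge r\Big\},\qquad \Lambda=\Lambda_0 .$$
The linearization of \eqref{E} at $u=1$ has the Dirichlet form $\EE(f)=\mu(a_0|\nn f|^2)$, with domain $\D(\EE)=\{f\in L^2(\mu)\cap H^1_{loc}:\EE(f)<\infty\}$. Its spectral gap is $\lambda_1=\Lambda(0+)$. For two-sided estimates we use:
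\begin{enumerate}
\item[\bf(C)] There are $\sigma\in(0,1)$ and $L>0$ such that $|a(\cdot,\xi)-a_0|\le L|\xi-1|a_0$ for $|\xi-1|\le\sigma$.
\end{enumerate}
This holds if $\phi'(0)+\psi'(1)>0$ and $\xi\phi''(\xi)$ is bounded near $0$. It also holds if $\psi=0$ and $|\xi\phi''(\xi)|\le C\phi'(\xi)$ near $0$.

\begin{thm}\label{T3} Assume {\bf(A)} and let $M>1$.
\begin{enumerate}
\item[$(1)$] For every $\sigma\in(0,1)$ we have $\Lambda_\sigma>0$ and, with $\kappa=\sigma^2/M^2$,
\begin{equation}\label{UP}
\int_{\kappa\Xi_M(t)}^{\sigma^2}\frac{\mathrm dr}{r\Lambda_\sigma(r)}\ge2\kappa t,\qquad t\ge0 .
\end{equation}
Moreover, $u_t\to1$ in $L^1(\mu)$ for every $u_0\in\D$, and $\Var_p(u_t)\to0$ whenever $\Var_p(u_0)<\infty$.
\item[$(2)$] Under {\bf(C)} there is $c>0$ such that
\begin{equation}\label{LOW}
\Xi_M(t)\ge c\sup_{0<r<1}r\,\e^{-4t\Lambda(r)},\quad t\ge0;\qquad \liminf_{t\to\infty}\frac1t\log\Xi_M(t)\ge-2\lambda_1 .
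\end{equation}
\item[$(3)$] If {\bf(C)} holds and the embedding $\D(\EE)\subset L^2(\mu)$ is compact, then $\Xi_M(t)\le C\e^{-2\lambda_1t}$. Hence $2\lambda_1$ is the exact exponent.
\end{enumerate}
\end{thm}

Without compactness the exponent can be smaller than $2\lambda_1$; see Example \ref{EX}.

\begin{cor}\label{C1} Assume {\bf(A)} and {\bf(C)}. Let $M>1$, $\gamma\in(0,1]$ and $\theta>0$. With $c,C$ denoting unspecified positive constants,
\begin{align*}
\Xi_M(t)\le C\e^{-ct^\gamma}\ \text{ for large }t\quad&\Longleftrightarrow\quad\Lambda(r)\ge c\big(\log\tfrac1r\big)^{1-1/\gamma}\ \text{ for small }r,\\
\Xi_M(t)\le Ct^{-1/\theta}\ \text{ for large }t\quad&\Longleftrightarrow\quad\Lambda(r)\ge cr^\theta\ \text{ for small }r .
\end{align*}
In particular, $\Xi_M$ decays exponentially if and only if $\lambda_1>0$.
\end{cor}

\begin{rem}
For linear reversible semigroups, the link between convergence rates and weak Poincar\'e inequalities is due to R\"ockner and Wang \cite{RW}; see \cite{ALPW} for formulations by profiles. Algebraic rates for $\phi=0$, $\psi(\xi)=\xi^m$ were obtained in \cite{DGGW}. For this model, exponential convergence under a Poincar\'e inequality is already known from \cite{GMP,S}.
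\end{rem}

Section 2 contains the Kato inequality and the approximation scheme. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5. Section 6 computes the rates for the main models of \cite{HRW}.

\section{Approximations of \eqref{E}}

\subsection{A Kato inequality}

Kato inequalities for degenerate parabolic equations are usually proved for solutions of finite energy, by doubling variables as in \cite{Ca}. Here the solutions have no derivatives. As in \cite{BC} we differentiate a functional of $H^{-1}$ type, but we define it by a double obstacle problem.

\begin{lem}\label{LK}
Let $B$ be a ball and $K\ge1$. Let $z,y:[0,T]\times B\to[-K,\infty)$ and $F:[0,T]\times B\to\R^d$ be measurable, with $z_t\in L^1(B)$ for all $t$, $y\in L^1((0,T)\times B)$, and a.e.
\begin{equation}\label{K1}
zy\ge0,\qquad |y|\le K|z|(1+y^+),\qquad |F|\le K|y| .
\end{equation}
Suppose that for $0\le s<t\le T$ and $0\le\zeta\in C_0^\infty(B)$,
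\begin{equation}\label{K2}
\int\zeta(z_t-z_s)\dd x\ge\int_s^t\!\!\int(y\Delta\zeta-F\cdot\nn\zeta)\dd x\dd r .
\end{equation}
Then for $0\le s<t\le T$ and $0\le\chi\in C_0^\infty(B)$,
\begin{equation}\label{K3}
\int\chi(z_t^--z_s^-)\dd x\le\int_s^t\!\!\int_{\{z<0\}}(F\cdot\nn\chi-y\Delta\chi)\dd x\dd r .
\end{equation}
\end{lem}

\begin{proof}
We may assume $\chi\le1$. Let $\vv\in(0,K^{-3}]$ be small and put $\eta(\xi)=\xi+\frac12K^3\vv\xi^2$, so that $1\le\eta'\le2$ on $[0,1]$. Define
$$\Phi_\vv(t)=\max\Big\{-\int z_t\,\eta(g)\dd x-\frac\vv2\int|\nn g|^2\dd x:\ g\in H^1_0(B),\ 0\le g\le\chi\Big\}.$$
The maximum is attained, by Rellich's theorem and dominated convergence. For given $t$, let $g$ be a maximizer and put $\zeta=\eta(g)$ and $h=z_t\eta'(g)\in L^1(B)$.

(a) \emph{The test function.} Every admissible $\tilde g$ satisfies
$$\vv\int\nn g\cdot\nn(\tilde g-g)\dd x+\int h(\tilde g-g)\dd x\ge0 .$$
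Take $\tilde g=g-\min\{g,\tau\varphi\}$, where $0\le\varphi\in C_0^\infty(B)$ and $\tau>0$. This gives
$$\vv\int_{\{g>\tau\varphi\}}\nn g\cdot\nn\varphi\dd x+\int h\min\{g/\tau,\varphi\}\dd x\le0 .$$
Letting $\tau\downarrow0$, we get $\vv\Delta g\ge h1_{\{g>0\}}$ in distributions. In the same way, $\tilde g=g+\min\{\chi-g,\tau\varphi\}$ gives $\vv\Delta(\chi-g)\ge(\vv\Delta\chi-h)1_{\{g<\chi\}}$. Thus $\Delta g\in L^1(B)$, and we have the Lewy--Stampacchia inequalities (compare \cite{RSU})
\begin{equation}\label{LS}
h1_{\{g>0\}}\le\vv\Delta g\le h1_{\{g<\chi\}}+\vv\Delta\chi\,1_{\{g=\chi\}} .
\end{equation}
By mollification, $\Delta\zeta=\eta'(g)\Delta g+K^3\vv|\nn g|^2\in L^1(B)$. Also $\int\Delta\zeta\dd x=0$, since $\zeta$ has compact support. As $h\ge-2K$,
\begin{equation}\label{K4}
\Delta\zeta\ge-4K\vv^{-1}+\tfrac14K^3\vv|\nn\zeta|^2\ge K|\nn\zeta|-C_\vv ,
\end{equation}
where $C_\vv$ does not depend on $t$.

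(b) \emph{The time derivative.} Let $\bar y=y+2K$. Then $|F|\le K\bar y$, and \eqref{K2} still holds with $\bar y$ in place of $y$. For $s<t$ put $Y=\int_s^t\bar y_r\dd r$ and $G=\int_s^tF_r\dd r$, so that $|G|\le KY$.

The inequality $\Delta\zeta\ge K|\nn\zeta|-C_\vv$ passes to the mollifications $\zeta_j$ of $\zeta$. Hence $Y\Delta\zeta_j-G\cdot\nn\zeta_j\ge-C_\vv Y$. We insert $\zeta_j$ in \eqref{K2} and apply Fatou's lemma. Since $g$ is admissible for $\Phi_\vv(s)$, we obtain
\begin{equation}\label{K5}
\Phi_\vv(t)-\Phi_\vv(s)\le-\int\zeta(z_t-z_s)\dd x\le\int(G\cdot\nn\zeta-Y\Delta\zeta)\dd x\le C_\vv\int_s^t\!\!\int\bar y\dd x\dd r .
\end{equation}
So $\Phi_\vv$ is the sum of a non-increasing function and an absolutely continuous one. It is therefore differentiable a.e., and $\Phi_\vv(t)-\Phi_\vv(s)\le\int_s^t\Phi_\vv'(r)\dd r$.

Let $t$ be a point of differentiability which is a Lebesgue point of $r\mapsto(\bar y_r,F_r)\in L^1(B)$ and at which \eqref{K1} holds a.e.\ in $B$. Divide \eqref{K5} by $t-s$ and let $s\uparrow t$. Fatou's lemma, applied to $(Y\Delta\zeta-G\cdot\nn\zeta+C_\vv Y)/(t-s)\ge0$, and the identity $\int\Delta\zeta\dd x=0$ give
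\begin{equation}\label{K6}
\Phi_\vv'(t)\le\int I\dd x,\qquad I:=F_t\cdot\nn\zeta-y_t\Delta\zeta .
\end{equation}

(c) \emph{A pointwise estimate.} We drop the index $t$ and put $I_0=F\cdot\nn\chi-y\Delta\chi$. With $C$ depending only on $K$ and $\chi$, we claim that a.e.
\begin{equation}\label{K7}
I\le1_{\{z<0\}}I_0+C\vv\big(1+|\nn g|^2\big).
\end{equation}
On $\{\chi=0\}$ we have $\nn\chi=\nn g=0$ and $\Delta\chi=0$ a.e., so $\Delta g=0$ by \eqref{LS}, and $I=I_0=0$. Three cases remain.

On $\{g=0<\chi\}$, \eqref{LS} gives $\Delta g\ge0$ and $z\ge0$. Hence $y\ge0$ and $I=-y\Delta g\le0$.

On $\{0<g<\chi\}$ we have $\vv\Delta g=z\eta'(g)$. By \eqref{K1}, $y^2\le Kzy(1+y^+)$, so
$$|F\cdot\nn\zeta|\le K\eta'(g)|y||\nn g|\le\frac{\eta'(g)^2zy}{2\vv}+\frac{K^3\vv}2(1+y^+)|\nn g|^2 .$$
Since $\frac12(1+y^+)-y\le\frac12+K$, it follows that $I\le-\frac{zy}{2\vv}+C\vv|\nn g|^2$. Where $z<0$ we also have $|I_0|\le C|y|\le C\sqrt{zy}\le\frac{zy}{2\vv}+C\vv$. This gives \eqref{K7}.

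On $\{0<g=\chi\}$ we have $\nn g=\nn\chi$ and $h\le\vv\Delta g\le\vv\Delta\chi$. If $z<0$, then $-K\le y\le0$, so $I\le\eta'(\chi)I_0+C\vv\le I_0+C\vv$. If $z\ge0$, then $\Delta g\ge0$ and $z\le C\vv$. For small $\vv$, \eqref{K1} then gives $0\le y\le C\vv$, so $I\le|F||\nn\zeta|\le C\vv$. The claim is proved.

(d) \emph{The limit $\vv\downarrow0$.} Put $e_\vv(t)=\int\eta(\chi)z_t^-\dd x-\Phi_\vv(t)$. Then
$$\frac\vv2\int|\nn g|^2\dd x\le e_\vv(t)\le2K|B| .$$
Choosing $g=\chi\varphi$, with smooth $\varphi\in[0,1]$ approximating $1_{\{z_t<0\}}$, shows that $e_\vv(t)\to0$ and $\Phi_\vv(t)\to\int\chi z_t^-\dd x$ for every $t$. By \eqref{K6} and \eqref{K7},
$$\Phi_\vv(t)-\Phi_\vv(s)\le\int_s^t\Big(\int_{\{z_r<0\}}I_0\dd x+C\vv|B|+2Ce_\vv(r)\Big)\mathrm dr .$$
Dominated convergence now yields \eqref{K3}.
\end{proof}

Call a supersolution $u$ \emph{tame} if $b(u)/(1+\beta(u))$ is bounded on bounded subsets of space-time. Locally bounded supersolutions are tame. Under {\bf(G1)}, all supersolutions are tame.

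\begin{prp}\label{PK}
Let $u$ be a tame supersolution and $v$ a subsolution in $B$, with $\delta\le v\le M$ for some constants $\delta,M>0$. Then for $0\le s<t$ and $0\le\chi\in C_0^\infty(B)$,
$$\mu\big(\chi(v_t-u_t)^+\big)\le\mu\big(\chi(v_s-u_s)^+\big)+\int_s^t\!\!\int_{\{u<v\}}\big(Q(v,\chi)-Q(u,\chi)\big)\dd x\dd r .$$
\end{prp}

\begin{proof}
Apply Lemma \ref{LK} to $z=\rho_V(u-v)$, $y=\beta(u)-\beta(v)$ and $F=(b(u)-b(v))\nn V$. Both $z$ and $y$ are bounded below, and only \eqref{K1} needs checking.

Suppose first that $u\le M+1$. The function $\partial_\xi\beta=\rho_Va$ is bounded on $B\times[0,M+1]$ and bounded away from $0$ on $B\times[\delta/2,M+1]$. At least half of the interval between $u$ and $v$ lies in $[\delta/2,M+1]$. Hence $zy\ge0$ and $c|z|\le|y|\le C|z|$. Moreover $b(x,\cdot)$ is Lipschitz on $[\delta/2,M+1]$ and bounded on $[0,M+1]$, uniformly in $x\in B$. Hence $|F|\le C|z|$.

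If $u>M+1$, then $z\ge c$ and $y\ge c$, and tameness gives $|F|\le C(1+y)\le C'y$.
\end{proof}

\subsection{Dirichlet problems}

Let $0\le u_0\in L^1(\mu)$ and let $B_R=\{|x|<R\}$. For numbers $R_n\uparrow\infty$ and $\delta_n\in(0,1/n]$, to be chosen below, consider
\begin{equation}\label{DP}
\begin{gathered}
\rho_V\partial_tv=\mathrm{div}\{\rho_Va(v)\nn v\}\ \text{ in }B_{R_n},\qquad v=\delta_n\ \text{ on }\partial B_{R_n},\\
v_0=\delta_n+(u_0\wedge n)1_{B_{R_n}} .
\end{gathered}
\end{equation}
Freeze the coefficient at $a(\tilde v)$, where $\tilde v$ takes values in $[\delta_n,\|v_0\|_\infty]$. The resulting linear problem is uniformly parabolic. Its weak solution takes values in the same interval and depends continuously on $\tilde v\in L^2$. It is bounded in $L^2(0,1;H^1)$, and $\rho_V\partial_tv$ is bounded in $L^2(0,1;H^{-1})$.

The Aubin--Lions lemma and Schauder's fixed point theorem therefore give a weak solution on $[0,1]$. Repeating this, we get a solution $v^n\in C([0,\infty);L^2)$ of \eqref{DP} with $\delta_n\le v^n\le\|v_0^n\|_\infty\le n+1$. We extend $v^n$ by $\delta_n$ outside $B_{R_n}$.

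Mollification in time gives the usual chain rule for $v=v^n$:
\begin{equation}\label{CH}
\mu\big(J(\cdot,v_t)-J(\cdot,v_s)\big)=-\int_s^t\mu\big(a(v_r)\nn v_r\cdot\nn[\partial_\xi J(\cdot,v_r)]\big)\dd r .
\end{equation}
It holds whenever $J$ and $\partial_\xi J$ are locally Lipschitz in $(x,\xi)$ and $\partial_\xi J(x,\delta_n)=0$ for $x\in\partial B_{R_n}$.

\begin{prp}\label{PA}
One can choose $R_n$ and $\delta_n$, independently of $u_0$ and with $R_{n+1}\ge R_n+1$, such that
\begin{equation}\label{MASS}
0\le\mu(v_0^n)-\mu(v_t^n)\le(1+\sqrt t)/n ,
\end{equation}
and such that every $u\ge0$ which is a tame supersolution in $B_{R_n+1}$ satisfies
\begin{equation}\label{CMP}
\mu\big((v_t^n-u_t)^+\big)\le\mu\big((v_0^n-u|_{t=0})^+\big)+(1+t)/n .
\end{equation}
\end{prp}

\begin{proof}
Let $0\le f\in C_0^\infty(\R^d)$ and take $\partial_\xi J=f(x)\min\{(\xi-\delta_n)/\tau,1\}$ in \eqref{CH}. Drop the term containing $|\nn v|^2$ and let $\tau\downarrow0$. By \eqref{ID}, this shows that $v^n$ is a subsolution on $\R^d$. Taking $f=1$ near $\bar B_{R_n}$ gives the first inequality in \eqref{MASS}.

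With $J=(\xi-\delta_n)^2/2$ we get $\int_0^\infty\mu(a(v^n)|\nn v^n|^2)\dd r\le(n+1)^2$. Since $\rho_V$ is bounded, $A_n:=\sup\{a(x,\xi):x\in\R^d,\ \xi\le n+1\}$ is finite. Choose $f\in C_0^\infty(B_{R_n})$ with $1_{B_{R_n/2}}\le f\le1$ and $|\nn f|\le4/R_n$. By the Cauchy--Schwarz inequality,
$$\mu(v_t^n)\ge\mu(fv_t^n)\ge\mu(v_0^n)-(n+1)\mu(B_{R_n/2}^c)-4(n+1)R_n^{-1}\sqrt{A_nt}.$$
So \eqref{MASS} holds once $R_n$ is large, whatever $\delta_n$ is.

Now fix $\chi\in C_0^\infty(B_{R_n+1})$ with $1_{B_{R_n}}\le\chi\le1$, and apply Proposition \ref{PK}. The integrand there vanishes in $B_{R_n}$. Outside $B_{R_n}$, on $\{u<v^n\}$, we have $0\le u<v^n=\delta_n$. Since $\beta+b\le C\xi$ for $\xi\le1$, the double integral is at most $C_n\delta_nt$, where $C_n$ depends only on $n$, $\chi$ and the coefficients. Also $\mu((1-\chi)(v^n_t-u_t)^+)\le\delta_n$. Taking $\delta_n\le1/(n(1+C_n))$ gives \eqref{CMP}.
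\end{proof}

The next estimate follows the method of Boccardo and Gallou\"et \cite{BG}.

\begin{lem}\label{LI}
Assume {\bf(G1)} and {\bf(G2)}, and let $u_0\in\D$. There is $p>1$ such that for all $T,R>0$ the functions $\beta(v^n)$ with $R_n\ge2R$ are bounded in $L^p((0,T)\times B_R)$.
\end{lem}

\begin{proof}
Put $\omega=1+\beta(v^n)$. Condition {\bf(G1)} implies that $\phi$ grows at most polynomially. So, after enlarging $m$, we have $\omega\le C(1+v^n)^m$ and $b(v^n)\le C\omega$. By \eqref{MASS}, $\int_{B_{2R}}\omega_t^{1/m}\dd x\le C$. Here and below $C$ does not depend on $n$. Let
$$D=d\vee3,\qquad\gamma=\frac1{2mD},\qquad p=1+3\gamma .$$
For $R\le r<r'\le2R$ choose $\zeta\in C_0^\infty(B_{r'})$ with $1_{B_r}\le\zeta\le1$ and $|\nn\zeta|\le2/(r'-r)$. Use \eqref{CH} with $\partial_\xi J=\zeta^2(1-(1+\beta)^{-\gamma})$ and $J(\cdot,0)=0$, so that $0\le J\le\xi$. By \eqref{ID},
$$\int_0^T\!\!\int(\nn\omega+b(v^n)\nn V)\cdot\nn\big[\zeta^2(1-\omega^{-\gamma})\big]\dd x\dd t\le\mu(v_0^n)\le2 .$$
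The leading term is $\gamma\zeta^2\omega^{-1-\gamma}|\nn\omega|^2$. By Young's inequality, $f=\zeta\omega^{(1-\gamma)/2}$ satisfies
$$\int_0^T\!\!\int|\nn f|^2\dd x\dd t\le\frac C{(r'-r)^2}\int_0^T\!\!\int_{B_{r'}}\omega^{1+\gamma}\dd x\dd t .$$
At each time, the H\"older and Sobolev inequalities give
$$\int_{B_r}\omega^p\dd x\le\int f^2\omega^{4\gamma}\dd x\le\|f\|^2_{L^{2D/(D-2)}}\Big(\int_{B_{2R}}\omega^{1/m}\dd x\Big)^{2/D}\le C\int|\nn f|^2\dd x .$$
Hence the bounded function $I(r)=\int_0^T\!\int_{B_r}\omega^p\dd x\dd t$ satisfies
$$I(r)\le C(r'-r)^{-2}I(r')^{(1+\gamma)/p}\le\tfrac12I(r')+C(r'-r)^{-p/\gamma}.$$
Iterating along $r_j=2R-R\tau^j$, where $\tau<1$ and $\tau^{p/\gamma}>\frac12$, gives $I(R)\le C$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf(1) The limit.} Let $0\le u_0\in L^1(\mu)$, so that $v_0^n\to u_0$ in $L^1(\mu)$. For $l>n$, the function $v^l$ is a bounded supersolution in $B_{R_n+1}$. By \eqref{CMP}, \eqref{MASS} and the identity $\mu(|f|)=2\mu(f^+)-\mu(f)$, the sequence $(v^n)$ is Cauchy in $C([0,T];L^1(\mu))$ for every $T$. Call its limit $S_tu_0$. Then $\mu(S_tu_0)=\mu(u_0)$.

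Apply \eqref{CMP} to $v^n$ and to the $(n+1)$-th approximation for another datum $\tilde u_0$. In the limit we get \eqref{CON} for $S_tu_0$ and $S_t\tilde u_0$. It also follows from \eqref{CMP} that
\begin{equation}\label{MIN}
S_tu_0\le u_t\quad\text{for every tame supersolution $u$ with initial value $u_0$.}
\end{equation}
By \eqref{ID}, constants $c\ge0$ are supersolutions. So \eqref{MIN} and conservation of mass give $S_tc=c$. Then \eqref{CON} yields $\operatorname{ess\,inf}u_0\le S_tu_0\le\|u_0\|_\infty$.

{\bf(2) Truncation solutions.} Let $u_0\in\D$ and $k\in\mathbb N$. Apply Proposition \ref{PK} in $B_{R_n}$ with $u=v^n$ and $v\equiv k$. Since $(k-u)^+=k-u\wedge k$ and $\int Q(k,\chi)\dd x=0$, it says that $v^n\wedge k$ is a supersolution in $B_{R_n}$. By bounded convergence, $(S_tu_0)\wedge k$ is a supersolution. So $S_tu_0$ is a truncation solution.

Conversely, let $u$ be any truncation solution starting at $u_0$. By \eqref{MIN}, $u_t\ge u_t\wedge k\ge S_t(u_0\wedge k)$. Letting $k\to\infty$ gives $u_t\ge S_tu_0$. Both functions have mass $1$, so they are equal. This proves assertion (1).

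{\bf(3) Distributional solutions.} For $f\in C_0^\infty(B_{R_n})$,
$$\mu(fv_t^n)-\mu(fv_s^n)=\int_s^t\!\!\int Q(v^n,f)\dd x\dd r .$$
If $u_0$ is bounded, then $v^n\le\|u_0\|_\infty+1$ and we may pass to the limit. Under {\bf(G1)} and {\bf(G2)}, Lemma \ref{LI} and the bound $b\le C(1+\beta)$ show that $\beta(v^n)$ and $b(v^n)$ are locally uniformly integrable. So we may pass to the limit by Vitali's theorem. This proves assertion (2).

A distributional solution as in assertion (3) is tame. By \eqref{MIN} it dominates $S_tu_0$, and it has the same mass. So it equals $S_tu_0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{lem}\label{LE}
Let $u_0\in\D$. For $0<\vv<k$ we have $(u\vee\vv)\wedge k\in L^2_{loc}([0,\infty);H^1_{loc})$. This defines $\nn u$ on $\{u>0\}$. If $h:(0,\infty)\to[0,\infty)$ is lower semicontinuous and $H(\xi)=\int_1^\xi(\xi-\tau)h(\tau)\dd\tau$, then
\begin{equation}\label{EN}
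\mu(H(u_t))+\int_s^t\mu\big(1_{\{u_r>0\}}h(u_r)a(u_r)|\nn u_r|^2\big)\dd r\le\mu(H(u_s)),\qquad0\le s<t .
\end{equation}
\end{lem}

\begin{proof}
First let $h$ be continuous with compact support in $(0,\infty)$. Then $H$ is Lipschitz, and $H'(\delta_n)=H'(0)$ for large $n$. By \eqref{CH} with $J=H(\xi)-H'(0)\xi$, the function $v^n$ satisfies \eqref{EN} with equality, up to the term $H'(0)\mu(v_t^n-v_s^n)$. This term tends to $0$, and $\mu(H(v_t^n))\to\mu(H(u_t))$.

Taking $h\ge1$ on $[\vv,k]$ shows that $(v^n\vee\vv)\wedge k$ is locally bounded in $L^2(H^1)$. So it converges weakly there to $(u\vee\vv)\wedge k$. Since $h(v^n)a(v^n)\to h(u)a(u)$ boundedly and locally in measure, \eqref{EN} follows from weak lower semicontinuity.

A general $h$ is an increasing limit of such functions, so monotone convergence applies.
\end{proof}

When $\mu(H(u_0))<\infty$, the function $\mu(H(u_t))$ is non-increasing, and we use \eqref{EN} as a differential inequality. For $h(\xi)=p\xi^{p-2}$ we write $H=H_p$. Then $\mu(H_p(f))=\Var_p(f)$ for $f\in\D$.

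\begin{lem}\label{LA}
Let $u\in\D\cap H^1_{loc}$ satisfy $0<\vv\le u\le M$ and $D_p(u)<\infty$. Then there are $f_j\in\CC$ with $f_j\to u$ in $L^1(\mu)$, $\limsup_j\|f_j\|_\infty\le M$ and $\limsup_jD_p(f_j)\le D_p(u)$.
\end{lem}

\begin{proof}
Take $\chi_j\in C_0^\infty(B_{2j})$ with $1_{B_j}\le\chi_j\le1$ and $|\nn\chi_j|\le2/j$. Put
$$g_j=\max\big\{\min\{u,1+M\chi_j\},\,1-\chi_j\big\}.$$
This function lies between $u$ and $1$. It equals $u$ on $B_j$ and $1$ outside $B_{2j}$. Moreover $\nn g_j=\nn u$ a.e.\ on $\{g_j=u\}$, and $|\nn g_j|\le2M/j$ a.e.\ elsewhere. Since $a$ is bounded on $\R^d\times[0,M]$, we get $D_p(g_j)\le D_p(u)+Cj^{-2}$.

Let $\tilde g_j$ be a mollification of $g_j$ with $\|\tilde g_j-g_j\|_{H^1}+|D_p(\tilde g_j)-D_p(g_j)|\le1/j$. Fix $\varphi\in C_0^\infty(B_1)$ with $\mu(\varphi)=1$, and put $f_j=\tilde g_j+(1-\mu(\tilde g_j))\varphi$. Since $\mu(\tilde g_j)\to1$ and $\tilde g_j\to u$ in $H^1(B_1)$, we have $f_j\in\CC$ for large $j$ and $D_p(f_j)-D_p(\tilde g_j)\to0$.
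\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) For the decay estimates we may assume $0<\vv\le u_0\le M<\infty$. Indeed, let $\mathscr F_j$ be increasing finite $\sigma$-fields generating the Borel sets, and put
$$u_0^j=(1-j^{-1})\,\mathbb E_\mu[u_0\,|\,\mathscr F_j]+j^{-1}.$$
Then $u_0^j\to u_0$ in $L^1(\mu)$. By Jensen's inequality, $\Var_p(u_0^j)\le\Var_p(u_0)$ and $\|u_0^j\|_\infty\le\|u_0\|_\infty$. So the general case follows from \eqref{CON} and Fatou's lemma.

For such data, $\vv\le u_t\le M$. By Lemmas \ref{LE} and \ref{LA}, each of \eqref{PI} and \eqref{WPI} extends from $\CC$ to $f=u_t$ for a.e.\ $t$, with $M$ in place of $\|f\|_\infty$.

(b) Under \eqref{PI}, inequality \eqref{EN} gives $\frac{\mathrm d}{\mathrm dt}\Var_p(u_t)\le-\lambda\Var_p(u_t)$. This is the claimed decay.

Conversely, assume this decay and let $u_0=f\in\CC$. Then $\zeta=H_p'(f)\in C_0^\infty$, and by convexity
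$$(1-\e^{-\lambda t})\Var_p(f)\le\Var_p(f)-\Var_p(u_t)\le\mu\big(\zeta(f-u_t)\big)=-\int_0^t\!\!\int Q(u_r,\zeta)\dd x\dd r .$$
Divide by $t$ and let $t\downarrow0$. By \eqref{ID}, the right side tends to $\mu(a(f)\nn f\cdot\nn\zeta)=D_p(f)$. This proves assertion (1).

(c) Under \eqref{WPI}, take $M=\|u_0\|_\infty$ and $Y(t)=M^{-2}\Var_2(u_t)\le1$. For a.e.\ $t$ and all $r>0$ we have $Y'\le-2(Y-r)/\alpha(r)$. This gives the first estimate in (2). If $\alpha(r)=c(1+r^{-\theta})$, the choice $r=Y/2$ gives $Y'\le-c'Y^{1+\theta}$, and hence the second.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $w_t=u_t-1$, $\|\cdot\|$ is the norm of $L^2(\mu)$, and $y(t)=\|w_t\|^2=\Var_2(u_t)$. Let $T_\delta\xi=(\xi\wedge\delta)\vee(-\delta)$. If $u_0\le M$, then $|w_t|\le M$. When {\bf(C)} is assumed, we decrease $\sigma$ so that $L\sigma\le\frac12$. Then $\Lambda_\sigma\ge\Lambda/2$.

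\begin{proof}[Proof of Theorem \ref{T3}\,$(1)$]
The function $a_\sigma$ is continuous and positive. Suppose $|f_j|\le1$ and $\mu(a_\sigma|\nn f_j|^2)\to0$. By the Poincar\'e inequality on balls, a subsequence converges in $L^2_{loc}$ to a constant, so its variance tends to $0$. Hence $\Lambda_\sigma>0$.

Let $u_0\le M$ and $f=T_\sigma w_t$. Since $\mu(w_t)=0$ and $w_tf\ge\frac\sigma Mw_t^2$,
$$\frac\sigma My\le\mu(w_tf)=\mu\big(w_t(f-\mu(f))\big)\le\sqrt{y\,\Var(f)} .$$
Thus $\Var(f)\ge\kappa y$. By \eqref{EN},
$$y'\le-2\mu(a_\sigma|\nn f|^2)\le-2\kappa y\,\Lambda_\sigma(\kappa y).$$
Integrating, and using $\kappa y(0)\le\sigma^2$, we obtain \eqref{UP}. In particular $\Xi_M(t)\to0$. By \eqref{CON} and density, $u_t\to1$ in $L^1(\mu)$ for every $u_0\in\D$.

Finally, let $k>1$ and let $H$ correspond to $h(\xi)=p\xi^{p-2}1_{\{\xi>k\}}$. The function $H_p-H$ is continuous, grows linearly and vanishes at $1$. So $\mu((H_p-H)(u_t))\to0$, and \eqref{EN} gives
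$$\limsup_{t\to\infty}\Var_p(u_t)\le\mu(H(u_0))\le\mu\big(H_p(u_0)1_{\{u_0>k\}}\big).$$
If $\Var_p(u_0)<\infty$, the right side tends to $0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\,$(2)$]
Let $P_t$ be the semigroup of $\EE$. Take $0\ne f\in\D(\EE)$ with $|f|\le1$ and $\mu(f)=0$, and put $N=\EE(f)/\|f\|^2\ge\lambda_1$. Let $u_0=1+\vv f$, where $0<\vv\le\vv_0:=\min\{\sigma,M-1\}$.

Then $|w_t|\le\vv$, so $|a(u_t)-a_0|\le L\vv a_0$. By \eqref{EN} and the spectral theorem,
\begin{equation}\label{R1}
\int_s^\infty\EE(w_t)\dd t\le\|w_s\|^2\le\vv^2\e^{-2(1-L\vv)\lambda_1s}\|f\|^2,\qquad\int_s^\infty\EE(P_tf)\dd t\le\e^{-2\lambda_1s}\|f\|^2 .
\end{equation}
Since $a_0$ is bounded and $\mu$ is finite, $C_0^\infty$ is dense in $\D(\EE)$. By \eqref{ID}, we have $w\in L^2(0,T;\D(\EE))$ and $\partial_tw\in L^2(0,T;\D(\EE)^*)$. Differentiating $\mu(w_tP_{T-t}f)$ therefore gives
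$$\mu(w_Tf)-\vv\mu(fP_Tf)=\int_0^T\mu\big((a_0-a(u_t))\nn w_t\cdot\nn P_{T-t}f\big)\dd t .$$
By Jensen's inequality for the spectral measure, $\mu(fP_Tf)\ge\e^{-NT}\|f\|^2$. Hence
\begin{equation}\label{R2}
\|w_T\|\,\|f\|\ge\vv\e^{-NT}\|f\|^2-L\vv\int_0^T\sqrt{\EE(w_t)\EE(P_{T-t}f)}\dd t .
\end{equation}

By \eqref{R1}, the integral is at most $\vv\|f\|^2$. The choice $\vv=\vv_0\e^{-NT}$ gives $\|w_T\|\ge\frac12\vv_0\e^{-2NT}\|f\|$. Now take $f=(g-\mu(g))/2$, where $g$ is admissible in the definition of $\Lambda(r)$. This yields the first part of \eqref{LOW}, with $c=\vv_0^2/16$.

For $T\in\mathbb N$, split the integral in \eqref{R2} into unit intervals. By \eqref{R1}, it is at most $\vv T\e^{\lambda_1(1+L\vv T)}\e^{-\lambda_1T}\|f\|^2$. Take $\vv=c'T^{-1}\e^{-(N-\lambda_1)T}$, with $c'>0$ small and independent of $T$. Then
$$\|w_T\|\ge\frac{c'}{2T}\,\e^{-(2N-\lambda_1)T}\|f\| .$$
The function $\Xi_M$ is non-increasing, and $N$ can be taken arbitrarily close to $\lambda_1$. This proves the second part of \eqref{LOW}.
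\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\,$(3)$]
Compactness implies $\lambda_1>0$, so $\Xi_M$ decays exponentially by \eqref{UP}. It also implies that for each $K>0$ there is $\eta_K>0$ such that
\begin{equation}\label{R3}
\EE(g)\ge K\|g\|^2\quad\text{for all }g\in\D(\EE)\text{ with }\mu(g\ne0)\le\eta_K .
\end{equation}
Otherwise, a sequence of unit vectors with bounded energy would tend to $0$ in measure and still have a convergent subsequence.

Let $u_0\le M$. The constants below do not depend on $u_0$. For $0<\delta\le\sigma/2$ put
$$N_\delta(t)=\|w_t-T_\delta w_t\|^2,\qquad g_t=(|w_t|\wedge\sigma-\delta)^+ .$$
Then $N_\delta(t)\le(2M/\sigma)^2\|g_t\|^2$. Inequality \eqref{EN} with $h=2\cdot1_{\{|\xi-1|>\delta\}}$ gives $N_\delta'\le-\EE(g_t)$.

Take $\delta=T^{-2}$ and $t\in[T/2,T]$. Then $\mu(g_t\ne0)\le T^4\Xi_M(T/2)$, which tends to $0$. So \eqref{R3} applies for large $T$, and $N_{T^{-2}}(T)\le M^2\exp(-K\sigma^2T/8M^2)$. Choosing $K$ large, we find $t_0$ such that
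$$\|w_t-f_t\|\le\e^{-2\lambda_1t}\quad\text{for }t\ge t_0,\qquad\text{where }f_t=T_{t^{-2}}w_t .$$
It follows that $y\le(1+t^{-2})\Var(f_t)+(1+t^2)\e^{-4\lambda_1t}$. By \eqref{EN} and {\bf(C)}, for large $t$,
$$y'\le-2(1-Lt^{-2})\lambda_1\Var(f_t)\le-2\lambda_1\big(1-(L+1)t^{-2}\big)y+2\lambda_1t^2\e^{-4\lambda_1t}.$$
Gronwall's lemma gives $y(t)\le C\e^{-2\lambda_1t}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The implications from right to left follow from \eqref{UP} and $\Lambda_\sigma\ge\Lambda/2$. For the converse, \eqref{LOW} gives $4t\Lambda(r)\ge\log(cr/\Xi_M(t))$. In the first case take $t=C'(\log\frac1r)^{1/\gamma}$, with $C'$ so large that $\Xi_M(t)\le cr^2$. In the second take $t=C'r^{-\theta}$, with $C'$ so large that $\Xi_M(t)\le cr/\e$.
\end{proof}

\section{Application to non-degenerate and degenerate models}

We write $A\asymp B$ if $A/B$ stays between two positive constants. For $k,q>0$ we consider potentials such that $V-V_0$ is bounded, where
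$$\text{(I)}\quad V_0(x)=k|x|^q\qquad\text{or}\qquad\text{(II)}\quad V_0(x)=(d+q)\log(1+|x|).$$
The next lemma uses the standard Hardy inequality method; see \cite{CGGR} for weighted inequalities of this kind.

\begin{lem}\label{LP}
Suppose that $a_0\asymp\rho_V^\nu$ for some $\nu\ge0$. In case {\rm(I)} with $\nu=0$ and $q\ge1$, we have $\lambda_1>0$, and the embedding $\D(\EE)\subset L^2(\mu)$ is compact if $q>1$. In the remaining cases, as $r\to0$,
$$\text{\rm(I)}\quad\Lambda(r)\asymp r^\nu\big(\log\tfrac1r\big)^{[2(q-1)-\nu(d-q)]/q},\qquad\text{\rm(II)}\quad\Lambda(r)\asymp r^{[2+\nu(d+q)]/q}.$$
\end{lem}

\begin{proof}
Write radial functions as functions of $R=|x|$. Let $\ell(R)=(1+R)^{1-q}$ in case (I) and $\ell(R)=1+R$ in case (II). Put $\omega=\e^{-(1+\nu)V_0}$ and $\varpi=\e^{-\nu V_0}\ell^{-2}$. There is $R_0$ such that for $R\ge R_0$,
$$-\mathrm{div}\Big(\frac{\omega x}{R\ell}\Big)=\frac\omega\ell\Big((1+\nu)V_0'-\frac{d-1}R+\frac{\ell'}\ell\Big)\ge\frac{c\,\omega}{\ell^2}.$$
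Multiply by $g^2$, integrate by parts and use the Cauchy--Schwarz inequality. This gives $\int g^2\omega\ell^{-2}\dd x\le C\int|\nn g|^2\omega\dd x$ for compactly supported $g$ vanishing on $B_{R_0}$. Let $c_f$ be the average of $f$ over $B_{2R_0}$. By the Poincar\'e inequality on this ball, and by truncation and cut-off,
\begin{equation}\label{HP}
\mu\big(\varpi(f-c_f)^2\big)\le C\EE(f),\qquad f\in\D(\EE).
\end{equation}
If $\nu=0$ and $q\ge1$ in case (I), then $\varpi\ge1$, and $\varpi\to\infty$ when $q>1$. Together with Rellich's theorem, this proves the first assertion.

In the remaining cases $\varpi$ eventually decreases to $0$. Put $m(R)=\mu(B_R^c)$. For $|f|\le1$ and large $R$, \eqref{HP} gives $\Var(f)\le C\EE(f)/\varpi(R)+4m(R)$. Hence $\Lambda(8m(R))\ge c\varpi(R)$.

On the other hand, $m(R+\ell(R))\asymp m(R)$. So $f=\min\{1,(|x|-R)^+/\ell(R)\}$ satisfies $\Var(f)\ge c\,m(R)$ and $\EE(f)\le C\varpi(R)m(R)$. Hence $\Lambda(c\,m(R))\le C\varpi(R)$.

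It remains to insert $m(R)\asymp R^{d-q}\e^{-kR^q}$ in case (I) and $m(R)\asymp R^{-q}$ in case (II).
\end{proof}

\subsection{The case $\phi'(0)+\psi'(1)>0$}

This case includes the non-degenerate models of \cite{HRW}, and also degenerate ones such as $\psi(\xi)=\xi^m$.

\begin{cor}\label{C2}
Assume {\bf(A)}, that $\phi'(0)+\psi'(1)>0$, and that $\xi\phi''(\xi)$ is bounded near $0$. Let $M>1$. As $t\to\infty$, the following hold.
\begin{enumerate}
\item[$(1)$] In case {\rm(I)} with $q\ge1$, $-\log\Xi_M(t)\asymp t$. If $q>1$, then $-t^{-1}\log\Xi_M(t)\to2\lambda_1$.
\item[$(2)$] In case {\rm(I)} with $q<1$, $-\log\Xi_M(t)\asymp t^{q/(2-q)}$.
\item[$(3)$] In case {\rm(II)}, $\Xi_M(t)\asymp t^{-q/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
Here {\bf(C)} holds and $a_0\asymp1$, so Lemma \ref{LP} applies with $\nu=0$. Assertion (1) follows from Theorem \ref{T3}. The upper bounds in (2) and (3) follow from \eqref{UP}. For the lower bounds, take $r=\exp(-t^{q/(2-q)})$ and $r=t^{-q/2}$ respectively in \eqref{LOW}.
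\end{proof}

In (2), \cite{HRW} has the exponent $q/(4-3q)$ for non-degenerate equations. For $\psi(\xi)=\xi^m$ it has only algebraic bounds in both (1) and (2).

\begin{exa}\label{EX}
Compactness cannot be dropped from Theorem \ref{T3}(3). Let $d=1$, $V(x)=\sqrt{1+x^2}$, $\phi=0$ and $\psi(\xi)=\xi^m$ with $m\ge2$. Then $a_0=m$, so $\lambda_1=m\lambda_*$, where $\lambda_*>0$ is the spectral gap of $\mu$.

Choose a compactly supported $u_0\in\D$ with $u_0\le2^{1/(m-1)}\le2$. The function $g(x)=\exp(-2\sqrt{1+(x-R)^2})$ satisfies $|g''-V'g'|\le8g$. It is an admissible test function, by a cut-off argument. Hence
$$\frac{\mathrm d}{\mathrm dt}\mu(gu_t)=\mu\big(u_t^m(g''-V'g')\big)\le16\,\mu(gu_t).$$
So $\mu(gu_t)\le C\e^{16t-2R}$ for $R\ge0$, whereas $\mu(g)\ge c\,\e^{-R}$. Taking $R=16t+C'$ with $C'$ large, we get
$$\|u_t-1\|\ge\mu(g(1-u_t))\ge c'\e^{-16t}.$$
Thus $\Xi_2(t)\ge c''\e^{-32t}$, although $2\lambda_1>32$ for large $m$.
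\end{exa}

\subsection{The case $\psi=0$}

\begin{cor}\label{C3}
Assume {\bf(A)}, with $\psi=0$ and $\phi(\xi)=c\,\xi^m$ for some $c>0$ and $m>1$. Let $M>1$. As $t\to\infty$,
$$\text{\rm(I)}\quad\Xi_M(t)\asymp t^{-\frac1{m-1}}(\log t)^{\frac{d-q}q+\frac{2(1-q)}{q(m-1)}},\qquad\text{\rm(II)}\quad\Xi_M(t)\asymp t^{-\frac q{2+(m-1)(d+q)}}.$$
\end{cor}

\begin{proof}
Condition {\bf(C)} holds, and Lemma \ref{LP} applies with $\nu=m-1$. In both cases $\int_r^{\sigma^2}\frac{\mathrm ds}{s\Lambda(s)}\asymp1/\Lambda(r)$ as $r\to0$. So \eqref{UP} gives $t\Lambda(\kappa\Xi_M(t))\le C$, while \eqref{LOW} gives $\Xi_M(t)\ge c'r$ whenever $t\Lambda(r)\le1$. Solving $t\Lambda(r)\asymp1$ for $r$ yields both formulas.
\end{proof}

The corresponding upper bounds in \cite{HRW} are $t^{-1/(2(m-1))}$ in case (I) with $q\ge1$, any slower power of $t$ in case (I) with $q<1$, and $t^{-q/(2+(m-1)(d+2q))}$ in case (II).

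\begin{thebibliography}{99}
\bibitem{ALPW} C. Andrieu, A. Lee, S. Power, A. Q. Wang, \emph{Weak Poincar\'e inequalities for Markov chains: theory and applications,} arXiv:2312.11689.
\bibitem{BLR} V. Barbu, Y. Li, M. R\"ockner, \emph{Uniqueness for nonlinear Fokker--Planck equations with general diffusion terms and their associated nonlinear Markov processes,} arXiv:2607.15903.
\bibitem{BR} V. Barbu, M. R\"ockner, \emph{Uniqueness for nonlinear Fokker--Planck equations and for McKean--Vlasov SDEs: the degenerate case,} J. Funct. Anal. 285(2023), 109980.
\bibitem{BG} L. Boccardo, T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data,} J. Funct. Anal. 87(1989), 149--169.
\bibitem{BC} H. Brezis, M. G. Crandall, \emph{Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$,} J. Math. Pures Appl. 58(1979), 153--163.
\bibitem{Ca} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems,} Arch. Ration. Mech. Anal. 147(1999), 269--361.
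\bibitem{CGGR} P. Cattiaux, N. Gozlan, A. Guillin, C. Roberto, \emph{Functional inequalities for heavy tailed distributions and application to isoperimetry,} Electron. J. Probab. 15(2010), 346--385.
\bibitem{DK} B. E. J. Dahlberg, C. E. Kenig, \emph{Weak solutions of the porous medium equation,} Trans. Amer. Math. Soc. 336(1993), 711--725.
\bibitem{DGGW} J. Dolbeault, I. Gentil, A. Guillin, F.-Y. Wang, \emph{$L^q$-functional inequalities and weighted porous media equations,} Potential Anal. 28(2008), 35--59.
\bibitem{GMP} G. Grillo, M. Muratori, M. M. Porzio, \emph{Porous media equations with two weights: smoothing and decay properties of energy solutions via Poincar\'e inequalities,} arXiv:1204.6159.
\bibitem{HRW} X. Huang, M. R\"ockner, F.-Y. Wang, \emph{Existence and ergodicity for nonlinear Fokker--Planck equations for probability density functions,} arXiv:2610.01245.
\bibitem{P} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure,} Nonlinear Anal. 6(1982), 175--187.
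\bibitem{R} M. Rehmeier, \emph{Weighted $L^1$-semigroup approach for nonlinear Fokker--Planck equations and generalized Ornstein--Uhlenbeck processes,} arXiv:2308.09420.
\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups,} J. Funct. Anal. 185(2001), 564--603.
\bibitem{RSU} J. F. Rodrigues, M. Sanch\'on, J. M. Urbano, \emph{The obstacle problem for nonlinear elliptic equations with variable growth and $L^1$-data,} arXiv:0802.0378.
\bibitem{S} L. Sun, \emph{Well-posedness and $L^1$--$L^p$ smoothing effect of the porous media equation under Poincar\'e inequality,} arXiv:2504.05722.
\end{thebibliography}
\end{document}
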